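\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\WW{\mathbb W}
\def\Gm{\mathbb G_m}\def\Ga{\mathbb G_a}
\def\O{\mathcal O}\def\A{\mathcal A}\def\J{\mathcal J}\def\F{\mathcal F}
\def\M{\mathcal M}\def\N{\mathcal N}\def\cS{\mathcal S}\def\cL{\mathcal L}
\def\Hom{\mathrm{Hom}}\def\Ext{\mathrm{Ext}}
\def\hhom{\mathcal Hom}\def\eext{\mathcal Ext}
\def\Fil{\mathrm{Fil}}\def\Mod{\mathrm{Mod}}\def\Gr{\mathrm{Gr}}
\def\Syn{\mathrm{Syn}}\def\Sym{\mathrm{Sym}}\def\pr{\mathrm{pr}}
\def\gr{\mathrm{gr}}\def\cone{\mathrm{cone}}

\title{Derived Cartier duality and Breuil modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
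\maketitle

\begin{abstract}
Let $G$ be a finite flat commutative group scheme of $p$-power order over the ring of integers of a $p$-adic field, with $p>2$. Caruso described the Cartier dual $\hhom(G,\Gm)$ in terms of the Breuil module of $G$. We describe $\eext^i(G,\Gm)$ in the same terms for every $i$. With Dieudonn\'e crystals in place of Breuil modules, the formula in higher degrees holds for all $p$, over any quasi-syntomic base that is flat over $\Z_p$ or of characteristic $p$. We deduce that over an arbitrary scheme these sheaves vanish unless $i\equiv0,-1,-2\pmod{2p}$. No further degree can be excluded.
\end{abstract}

\tableofcontents

\vspace{1cm}

We fix a prime $p$, a perfect field $k$ of characteristic $p$ with Witt ring $W$, and an Eisenstein polynomial $E(u)$ over $W$. We put $\O_K=W[u]/E(u)$ and call $\pi$ the class of $u$. A \emph{finite group} means a finite locally free commutative group scheme of $p$-power order.

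\bigskip

For $p>2$, Breuil \cite{Bre00} classifies the finite groups $G$ over $\O_K$ by filtered modules $\Mod(G)$. Caruso \cite{Car05} defines a duality on these modules and proves that $\Mod(G^\vee)\simeq\Mod(G)^\vee$. His theorem thus computes $\hhom(G,\Gm)$ from $M=\Mod(G)$. This is only the degree zero part of the derived dual $R\hhom(G,\Gm)$.

We compute the derived dual in all degrees. For each $v\geq1$ we attach to $M$ an explicit complex $C_v(M)$ with four terms, and we prove that
\[
\Ext^{2m+j}(G,\Gm)\simeq H^j\bigl(C_{v_p(m)}(M)\bigr)
\qquad(m>0,\ p\mid m,\ -2\leq j\leq1),
\]
while the other groups $\Ext^i$ with $i\geq2$ vanish (Theorem \ref{th:breuil}). This comes from a statement on sheaves (Theorem \ref{th:main}) whose degree zero part is Caruso's theorem. Its higher part holds for every $p$ and over many other bases. For instance, if $G$ is unipotent over $k$, the higher $\Ext$ groups are the Koszul homology groups of $(F,V^{v_p(m)})$ on the Dieudonn\'e module. Over $\O_K$, one may also replace $\Gm$ by any $p$-divisible group. Over an arbitrary scheme we do not obtain a formula, but we determine exactly the degrees that can occur (Theorem \ref{th:vanish}).

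\bigskip

The first section gathers the known results that we use. The second constructs the complexes $C_v(M)$ by linear algebra. The third compares them with the derived dual, first for abelian schemes and then for finite groups.

\bigskip

Since \cite{Car05}, compatibility with Cartier duality has been proved for other classifications, notably by Lau \cite{Lau09}, Ansch\"utz and Le Bras \cite{ALB23}, and Gardner and Madapusi \cite{GM24}. Madapusi and Mondal \cite{MM25} prove it for all finite groups over all $p$-adic formal schemes. These results concern $G^\vee$ itself. In higher degrees, $\eext^i(G,\Gm)$ vanishes for $i=1$ \cite{Wat71} and, by a theorem of Breen \cite{Br75}, for $1<i<2p-2$. Breen also found a nonzero class in $\Ext^2(\alpha_2,\Gm)$ \cite{Br69b} and computed the self-extensions of $\Ga$ \cite{Br78}. We know of no published computation for general $G$ beyond the vanishing range.

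The spectral sequence that we use is due to Breen \cite{Br69a}, and appears in degrees $\leq2$ in \cite{BBM82}. Its terms are known from work of B\"okstedt, of Franjou, Lannes and Schwartz \cite{FLS94}, and of Franjou and Pirashvili \cite{FP98}. Our contribution is to determine its differentials, together with the divided Frobenius on its abutment.

\section{Review of crystalline sheaves and Mac Lane cohomology}

Cones and truncations are taken in derived $\infty$-categories, so they are functorial.

\subsection{The sheaves $\A$ and $\J$}

We work on the small quasi-syntomic site of a base $X$. The quasiregular semiperfectoid rings $C$ form a basis of this site \cite[\S4]{BMS19}. We treat three situations together.
\begin{itemize}
\item[(a)] $X$ is a quasi-syntomic $\mathbb F_p$-scheme and $\A(C)=A_{\rm cris}(C)$.
\item[(b)] $X$ is a quasi-syntomic $p$-adic formal scheme without $p$-torsion and $\A(C)=A_{\rm cris}(C/p)$.
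\item[(c)] $X=\mathrm{Spf}\,\O_K$, $p>2$, and $\A(C)$ is the completed divided power envelope of the map $W(C^\flat)[u]\to C$ with $u\mapsto\pi$.
\end{itemize}
Let $S$ be the completed divided power envelope of $W[u]\to\O_K$, and $\Fil^1S$ the kernel of $S\to\O_K$. The sheaf $\A$ computes crystalline cohomology, over $\Z_p$ in (a) and (b), and over $S$ in (c). In case (c), $\A/p^n$ is Breuil's sheaf $\O_n^{\rm cris}$.

In all cases $\A$ has no $p$-torsion and carries a Frobenius lift $\phi$, with $\phi(u)=u^p$ in (c). It surjects onto $\O$, and the kernel $\J$ has divided powers. We put $\phi_1=\phi/p:\J\to\A$. See \cite[\S8]{BMS19} and \cite[\S2.3]{Bre00}. Let $\cS$ be the complex $1-\phi_1:\J\to\A$, in degrees $0$ and $1$.

\begin{lemma}\label{lem:FM}
The logarithm $\Z_p(1)\to\cS$ is a quasi-isomorphism, except in case (b) with $p=2$, where its cone is $\Z/2$.
\end{lemma}

\begin{proof}
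Case (a) is the Fontaine--Messing sequence, proved in this generality in \cite[\S\S7.1--7.3]{BL22}.

In case (b), apply (a) to $C/p$, with $C$ in a basis on which units are $p$-divisible and line bundles are trivial. The map $x\mapsto\log[x]$ identifies the sheaf $U(C)=\{x\in C^\flat: x^\sharp\in1+pC\}$ with the complex $\J+p\A\to\A$. Hence $\cS$ is the fibre of $U\to p\O$, $x\mapsto\log x^\sharp$. As $U/\Z_p(1)=1+p\O$, the cone to be computed is the fibre of $\log:1+p\O\to p\O$. This map is bijective for $p>2$. For $p=2$ we have $\frac12\log(1+2y)\equiv y+y^2\pmod 2$, so it is an \'etale double cover, with kernel $\{\pm1\}$.

In case (c), choose locally $\pi^\flat\in C^\flat$ and put $z=u-[\pi^\flat]$. Then $\A$ and $\J$ are the direct sums of their versions in (b) and of the closed ideal $\mathfrak z$ generated by the $z^n/n!$ with $n\geq1$. Since $p>2$, the map $\phi_1$ kills $z^n/n!$ modulo $p$ for $n\geq2$. Modulo these terms it sends $z$ to $[\pi^\flat]^{p-1}z$, and $[\pi^\flat]$ is nilpotent modulo $p$. So $1-\phi_1$ is bijective on $\mathfrak z$, and (c) follows from (b).
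\end{proof}

The sheaf $\Gm$ is the quotient of a uniquely $p$-divisible sheaf by $\Z_p(1)$. For a finite group $G$ we therefore have
\begin{equation}\label{eq:kummer}
R\hhom(G,\Gm)\simeq R\hhom(G,\Z_p(1))[1].
\end{equation}

\subsection{Dieudonn\'e modules and the functor $\Mod$}\label{sec:dieu}

For a finite group or an abelian scheme $P$ over $X$, put
\[
\M(P)=\eext^1(P,\A),\qquad \M^1(P)=\eext^1(P,\J).
\]
Let $f:B\to X$ be an abelian scheme. We use the following facts from \cite[\S\S2.5, 4.3]{BBM82}. The algebras $R^*f_*\A$ and $R^*f_*\O$ are the exterior algebras of their terms of degree $1$, which are locally free and additive in $B$. The map $\M(B)=R^1f_*\A\to R^1f_*\O$ is surjective, with kernel $\M^1(B)$. Locally $\M(B)$ has a basis $(x_i,y_i)$ such that the $x_i$ map to a basis of $R^1f_*\O$ and the $y_i$ map to zero. The family $(\phi x_i,\phi_1y_i)$ is then a basis too.

By Raynaud's theorem \cite[3.1.1]{BBM82}, a finite group $G$ embeds Zariski locally in an abelian scheme $B$. With $B'=B/G$, the sequence
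\begin{equation}\label{eq:res}
0\to\M(B')\to\M(B)\to\M(G)\to0
\end{equation}
and its analogue for $\M^1$ are exact.

In case (c), and for $X=\mathrm{Spec}\,k$, these embeddings and bases exist globally. The sheaves $\A$ and $\J$ have no higher cohomology on $X$, and their sections are $(S,\Fil^1S)$, respectively $(W,pW)$. Over $k$, the sections of $\M(G)$ form the contravariant Dieudonn\'e module. In case (c), the sections of $\M(G)=\hhom(G,\A\otimes\Q_p/\Z_p)$ and of $\M^1(G)$ are $\Mod(G)$ and $\Fil^1\Mod(G)$. Breuil proves that $\Mod$ is an exact anti-equivalence onto a category $(\Mod/S)$. Its quasi-inverse is
\[
\Gr(M)=\hhom_{S,\Fil^1,\phi_1}(M,\A\otimes\Q_p/\Z_p).
\]

\subsection{Mac Lane cohomology}

Let $\cL$ be the category of free $\Z$-modules of finite rank, and $I$ its inclusion in abelian groups. Every abelian group $P$ has a functorial resolution $Q(P)$ whose terms are finite sums of groups $\Z[P^n]$ (Breen and Deligne; see \cite[Theorem 4.5]{Sch19}). Restricted to $\cL$, it is a projective resolution of $I$.

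For a functor $\Phi$ from $\cL$ to complexes of groups or sheaves in degrees $\geq0$, put
\[
\partial\Phi=\Hom(Q,\Phi)=R\Hom(I,\Phi).
\]
If $P$ is an abelian sheaf, or a simplicial one, write $P^L=\Hom(L,P)$. Then
\begin{equation}\label{eq:BD}
R\hhom(P,\F)=\partial\Phi_{P,\F},\qquad
\Phi_{P,\F}(L)=R\hhom(\Z[P^L],\F).
\end{equation}
In particular $\Ext^i(G,\Gm)$ depends only on the $p$-completed cohomology of $\Gm$ on the powers of $G$. So it is the same for the fppf and quasi-syntomic topologies, and the same over $\mathrm{Spec}\,\O_K$ and $\mathrm{Spf}\,\O_K$.

We need the following results \cite{FLS94,FP98}. The first is Pirashvili's vanishing lemma, and the second is a form of B\"okstedt's theorem.
\begin{itemize}
\item[(M1)] $\partial$ kills constant functors, and tensor products of two functors that vanish at $0$.
\item[(M2)] $H^0\partial I=\Z$, $H^{2m}\partial I=\Z/m$ for $m\geq1$, and $H^a\partial I=0$ for odd $a$.
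\item[(M3)] Let $d\geq2$ and $a\geq0$. Then $H^a\partial\,\Sym^d\otimes\Z_{(p)}$ is $\Z/p$ if $d$ is a power of $p$ and $a\equiv1\pmod{2d}$. It is zero otherwise.
\end{itemize}
The Koszul complex and (M1) give $\partial\Lambda^d\simeq\partial\,\Sym^d[1-d]$. Hence:
\begin{itemize}
\item[(M4)] For $d\geq2$, the group $H^a\partial\Lambda^d\otimes\Z_{(p)}$ is $\Z/p$ if $d$ is a power of $p$ and $a+d=2m$ with $m$ a positive multiple of $d$. It is zero otherwise.
\end{itemize}

\section{Higher duals on the categories of modules}

In this section $(A,J)$ is one of $(S,\Fil^1S)$, $(W,pW)$ and $(\A,\J)$. Tensor products are over $A$, and $v\geq1$ is an integer.

\subsection{On strongly divisible modules}

A \emph{strongly divisible module} is a module $M$ with a submodule $M^1$ and a semilinear map $\phi$ such that $\phi(M^1)\subset pM$. We put $\phi_1=\phi/p$ on $M^1$. We require that locally there be a finite basis $(x_i,y_j)$, called \emph{adapted}, such that
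\[
M^1=\bigoplus_i Jx_i\oplus\bigoplus_j Ay_j
\]
and $(\phi x_i,\phi_1y_j)$ is a basis. We write $\iota:M^1\to M$ for the inclusion and $\mu:J\otimes M\to M^1$ for the multiplication. We put $\delta=\iota-\phi_1$ and
\[
\Syn(M)=[\,M^1\xrightarrow{\ \delta\ }M\,]\qquad\text{in degrees $0$ and $1$.}
\]

Let $M^{(h)}=A\otimes_{\phi^h}M$, with the Frobenius $\phi\otimes\phi$. The linear map $F^h:M^{(h)}\to M$ defined by $\phi^h$ is injective, and its image $I_h$ contains $p^hM$. So there is a unique $V^h:M\to M^{(h)}$ with $F^hV^h=p^h$. Both maps commute with $\phi$.

\begin{lemma}\label{lem:I}
For $h\geq1$ we have $pI_{h-1}\subset I_h$, and the quotient is free over $A/p$ with basis $(\phi^hx_i)$.
\end{lemma}

\begin{proof}
A basis of $I_{h-1}$ is $(\phi^hx_i,\ \phi^{h-1}\phi_1y_j)$, and a basis of $I_h$ is $(\phi^hx_i,\ p\,\phi^{h-1}\phi_1y_j)$.
\end{proof}

We define a filtered module $M^{[v]}$. Its underlying module is $M^{(v)}$. Its filtration is the pushout
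\[
M^{[v],1}=\mathrm{coker}\Bigl(J\otimes M\xrightarrow{(\mu,\,-1\otimes V^v)}M^1\oplus(J\otimes M^{(v)})\Bigr),
\]
with the following maps to $M^{(v)}$, of which the first need not be injective:
\[
\iota(y,j\otimes z)=V^v\iota y+jz,\qquad
\phi_1(y,j\otimes z)=V^v\phi_1y+\phi_1(j)\phi(z).
\]
The maps $F^v$ and $(y,j\otimes z)\mapsto p^vy+\mu(j\otimes F^vz)$ define a morphism $M^{[v]}\to M$ that commutes with $\iota$, $\phi$ and $\phi_1$.

Let $C_v(M)$ be the complex
\begin{equation}\label{eq:C}
J\otimes M\longrightarrow M^1\oplus(J\otimes M^{(v)})\longrightarrow M^1\oplus M^{(v)}\longrightarrow M
\end{equation}
in degrees $-2,-1,0,1$, with differentials
\begin{align*}
j\otimes x&\longmapsto\bigl(\mu(j\otimes x),\ -j\otimes V^vx\bigr),\\
(y,j\otimes z)&\longmapsto\bigl(p^vy+\mu(j\otimes F^vz),\ \ V^v\delta y+jz-\phi_1(j)\phi(z)\bigr),\\
(y,z)&\longmapsto\delta y-F^vz.
\end{align*}
Since $\mu$ is injective, we have
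\begin{equation}\label{eq:cone}
C_v(M)\simeq\cone\bigl(\Syn(M^{[v]})\to\Syn(M)\bigr).
\end{equation}

\subsection{On finite modules}

A \emph{finite module} is a pair $(M,M^1)$ which is the cokernel of an isogeny $\hat M'\to\hat M$ of strongly divisible modules. It comes with the induced maps $\iota,\mu,\phi,\phi_1,F^v,V^v$. By \eqref{eq:res}, the modules attached to finite groups are locally of this kind. For an object of $(\Mod/S)$, all these maps are determined by $\Fil^1$ and $\phi_1$, because
\[
\phi(x)=\phi_1(E(u))^{-1}\phi_1(E(u)x),\qquad V(\phi_1y)=1\otimes y.
\]
We define $\Syn(M)$, $M^{[v]}$ and $C_v(M)$ by the same formulas as before.

\begin{lemma}\label{lem:exact}
The sequence of complexes $0\to C_v(\hat M')\to C_v(\hat M)\to C_v(M)\to0$ is exact. If $A/J$ has no $p$-torsion, then $\mu$ is injective for $M$. In that case \eqref{eq:cone} holds and $H^{-2}C_v(M)=0$.
\end{lemma}

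\begin{proof}
Each term of \eqref{eq:C} is right exact in $(M,M^1)$. It has no $p$-torsion for a strongly divisible module, so an isogeny induces an injection. By the snake lemma, the kernel of $\mu$ is that of $\hat M'^1/J\hat M'\to\hat M^1/J\hat M$. This map is an isogeny of locally free $A/J$-modules.
\end{proof}

\section{Derived Cartier duality}

We fix a positive multiple $m$ of $p$ and put $v=v_p(m)$. We also fix a chain map $e:Q\to Q[2m]$ representing a generator of $H^{2m}\partial I$. It acts naturally on every $\partial\Phi$. Let $\partial^e\Phi$ be the fibre of $e:\partial\Phi\to\partial\Phi[2m]$.

\subsection{Functors with exterior cohomology}

We call $\Phi$ \emph{exterior}, with coefficients $(\F_s)$, if $H^0\Phi$ is constant and if, for $b\geq1$, the functor $H^b\Phi$ is the direct sum of $\bigoplus_s\F_s\otimes\Lambda^b$ and of functors
\[
\F\otimes\Lambda^{b_1}\otimes\dots\otimes\Lambda^{b_r}\qquad(r\geq2,\ b_i\geq1).
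\]
All the $\F_s$ and $\F$ must be torsion-free $\Z_{(p)}$-modules, or sheaves of such. The basic example is $H^*\Phi(L)=\Lambda^*(M\otimes L)$, with $s$ running through a basis of $M$.

Put $M(\Phi)=H^1\partial\Phi$ and $N(\Phi)=H^1\partial^e\Phi$, and let $\pr:N(\Phi)\to M(\Phi)$ be the natural map.

\begin{lemma}\label{lem:ext}
Let $\Phi$ be exterior, and write $M=M(\Phi)$ and $N=N(\Phi)$.
\begin{enumerate}
\item[(i)] $M=\bigoplus_s\F_s$. The other nonzero $H^i\partial\Phi$ have $i\geq2p$ and $i\equiv0,1\pmod{2p}$.
\item[(ii)] $\tau_{[2m,2m+1]}\partial\Phi$ is naturally isomorphic to the complex $\pr:N\to M$, placed in degrees $2m$ and $2m+1$. The induced surjection $M\to H^{2m+1}\partial\Phi$ is $e$.
\item[(iii)] $N$ has a natural filtration $N_0\subset\dots\subset N_v=N$. The map $\pr$ identifies $N_0$ with $p^vM$, and for $1\leq h\leq v$,
\[
\gr_hN=H^{2m-p^h}\partial(H^{p^h}\Phi)\simeq\bigoplus_s(\F_s/p)\,[s]_h.
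\]
\end{enumerate}
\end{lemma}

Here $[s]_h$ denotes a fixed generator of $H^{2m-p^h}\partial\Lambda^{p^h}$, placed in the summand indexed by $s$. The image in $\gr_hN$ of an element of $N_h$ will be called its \emph{symbol}.

\begin{proof}
Consider the spectral sequence $E_2^{a,b}=H^a\partial(H^b\Phi)\Rightarrow H^{a+b}\partial\Phi$. By (M1), only the summands $\F_s\otimes\Lambda^b$ contribute. By (M2) and (M4), the nonzero terms are $E_2^{0,1}=\bigoplus\F_s$ and, for positive multiples $n$ of $p$,
\[
E_2^{2n,1}=\bigoplus\F_s/n,\qquad
E_2^{2n-p^h,\,p^h}=\bigoplus\F_s/p\quad(1\leq h\leq v_p(n)).
\]
This gives (i).

The map $e:E_2^{0,1}\to E_2^{2m,1}$ is reduction modulo $m$. So the analogous spectral sequence for $\partial^e\Phi$ has no term of total degree $0$ or $2$. Its terms of total degree $1$ are $p^vM$ and the $E_2^{2m-p^h,p^h}$, and they all survive. This gives (iii).

Finally, $H^0$ and $H^2$ vanish for both $\partial^e\Phi$ and $\partial\Phi$. Hence $\tau_{[0,1]}$ preserves the triangle $\partial^e\Phi\to\partial\Phi\to\partial\Phi[2m]$, which gives (ii).
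\end{proof}

\subsection{Construction of two families of classes}

Let $P$ be one of three graded groups over $\Z_{(p)}$: the additive group $\Ga$, its divided power hull $\Ga^\sharp$, or the group $\WW$ of $p$-typical Witt vectors, whose $i$-th coordinate has weight $p^i$. Let $\Psi_P(L)$ be the normalised cobar complex of the Hopf algebra $\O(P^L)$. A superscript $\langle d\rangle$ denotes the part of weight $d$. By (M1), the projection onto the term of degree $1$ gives
\begin{equation}\label{eq:cobar}
\partial\Psi_P^{\langle d\rangle}\simeq\partial\bigl(L\mapsto\O(P^L)^{\langle d\rangle}\bigr)[-1]\qquad(d\geq1).
\end{equation}
The graded duals of $\O(\Ga^\sharp)$ and $\O(\WW)$ are polynomial algebras. The first has one generator, of weight $1$. By Cartier duality for Witt vectors, the second has one generator in each weight $p^i$. Therefore
\[
H^*\Psi_{\Ga^\sharp}(L)=\Lambda^*(\Z_{(p)}\otimes L),\qquad
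H^*\Psi_{\WW}(L)=\Lambda^*\Bigl(\bigoplus_{i\geq0}\Z_{(p)}w_i\otimes L\Bigr),
\]
where the $w_i$ are the ghost components. Both functors are exterior.

\subsubsection{Witt vectors}

\begin{lemma}\label{lem:witt}
For $1\leq h\leq v$ there is $\nu_h\in N(\Psi_\WW)_h$ with $\pr(\nu_h)=p^{v-h}w_h$, whose symbol is a nonzero multiple of $[w_0]_h$.
\end{lemma}

\begin{proof}
Put $N=N(\Psi_\WW)$. The class $[w_i]_h$ has weight $p^{i+h}$. So in weight $p^j$ the group $N/N_0$ has order $p^{\min(j,v)}$.

Suppose that $j>v$, and put $\Omega(L)=\O(\WW^L)^{\langle p^j\rangle}$. By \eqref{eq:cobar} and Lemma \ref{lem:ext}, $H^{2m}\partial\Omega$ is a cyclic $p$-group generated by $e\,w_j$. Modulo $p$, the polynomial $w_j$ is the $p^j$-th power of the coordinate $w_0$. Thus $w_j:I\to\Omega/p$ factors through $\Sym^{p^j}/p$. Since $p^j\nmid m$, (M3) gives $H^{2m}\partial(\Sym^{p^j}/p)=0$. So the generator $e\,w_j$ is divisible by $p$, and $H^{2m}\partial\Omega=0$. Hence $\pr$ is surjective in weight $p^j$. It is then bijective, because $N/N_0$ has order $p^v$ in that weight.

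The Frobenius of $\WW$ sends $w_i$ to $w_{i+1}$ and $[w_i]_h$ to $[w_{i+1}]_h$. It is therefore injective on $N$, and it commutes with $\pr$. It follows that $\pr$ is injective in every weight.

In weight $p^h$, with $h\leq v$, the count of orders now shows that $\pr$ identifies $N$ with $p^{v-h}\Z_{(p)}w_h$. In this weight $N=N_h$ and $\gr_hN=\mathbb F_p[w_0]_h$. We take for $\nu_h$ the preimage of $p^{v-h}w_h$.
\end{proof}

\subsubsection{Divided powers}

Let $d=p^h$ with $1\leq h\leq v$. We have $\Psi_{\Ga^\sharp}^{\langle d\rangle}\simeq\Z_{(p)}\otimes\Lambda^d[-d]$, so $H^{2m}\partial\Psi_{\Ga^\sharp}^{\langle d\rangle}=\Z/p$. View $\J[1]$ as a simplicial sheaf by the bar construction. Evaluating divided power polynomials on sections of $\J$ gives a map $\Psi_{\Ga^\sharp}^{\langle d\rangle}\to\Phi_{\J[1],\J}$. By \eqref{eq:BD}, the fixed generator of $\Z/p$ yields a morphism
\[
t_h:\J[1]\longrightarrow\J[2m].
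\]

\begin{lemma}\label{lem:pd}
We have $p\,t_h=0$ and $\phi_1\circ t_h=0$. For a local section $a$ of $\A$ we have $t_h\circ a=a^dt_h$. For a local section $j$ of $\J$, the composite of $j:\A[1]\to\J[1]$ with $t_h$ is zero.
\end{lemma}

\begin{proof}
The first assertion is clear, and the one on $a$ follows from homogeneity.

Let $R$ be a homogeneous divided power polynomial of degree $d$. Then $R'=d!\,R$ is an ordinary polynomial. For tuples $y$ in $\J$ and $x$ in $\A$, we have
\[
\phi_1(R(y))=\frac{p^{d-1}}{d!}\,R'(\phi_1y),\qquad
R(jx)=\frac{j^d}{d!}\,R'(x),
\]
where $p^{d-1}/d!\in\Z_p$ and $j^d/d!\in\J$. It thus suffices to show that $\partial$ sends the map $d!:\Psi_{\Ga^\sharp}^{\langle d\rangle}\to\Psi_{\Ga}^{\langle d\rangle}$ to zero. By \eqref{eq:cobar} we may replace this map by $d!:\Gamma^d\to\Sym^d$. The latter factors through $I^{\otimes d}$, and (M1) applies.
\end{proof}

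\subsection{The case of abelian schemes}

Let $B$ be an abelian scheme over $X$, and $\M=\M(B)$. Choose locally an adapted basis $(x_i,y_i)$. By \S\ref{sec:dieu}, $H^b\Phi_{B,\A}(L)=\Lambda^b(\M\otimes L)$. This sheaf surjects onto $H^b\Phi_{B,\O}(L)$, with kernel $H^b\Phi_{B,\J}(L)$.

Hence $\Phi_{B,\A}$ is exterior with coefficient $\A$ at each basis vector. Likewise $\Phi_{B,\J}$ is exterior, with coefficient $\J$ at the $x_i$ and $\A$ at the $y_i$. Put $\N=N(\Phi_{B,\A})$ and $\N^1=N(\Phi_{B,\J})$. For $1\leq h\leq v$, Lemma \ref{lem:ext} gives
\begin{equation}\label{eq:gr}
\begin{aligned}
\gr_h\N&=\textstyle\bigoplus_i(\A/p)[x_i]_h\oplus\bigoplus_i(\A/p)[y_i]_h,\\
\gr_h\N^1&=\textstyle\bigoplus_i(\J/p)[x_i]_h\oplus\bigoplus_i(\A/p)[y_i]_h.
\end{aligned}
\end{equation}
By functoriality in the coefficient sheaf, the pair $(\N,\N^1)$ carries maps $\iota$, $\mu$, $\phi$ and $\phi_1$, all compatible with $\pr$.

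\begin{prop}\label{prop:key}
The map $\pr$ factors through a surjection $(\N,\N^1)\to\M^{[v]}$ which is functorial in $B$ and commutes with $\iota$, $\phi$ and $\phi_1$. On its kernel $(T,T^1)$, the map $\iota$ is bijective and the maps $\phi$ and $\phi_1$ are zero.
\end{prop}

\begin{proof}
We make canonical definitions and check their properties locally.

\medskip\noindent
\emph{The kernel.} Composition with $t_h$ is an additive map $\M^1\to\eext^{2m}(B,\J)$. Its target is the kernel of $\pr$ on $\N^1$, by Lemma \ref{lem:ext}(ii). Let $T^1\subset\N^1$ be the submodule generated by the images of $t_1,\dots,t_v$, and put $T=\iota T^1$.

By Lemma \ref{lem:pd}, $T^1$ is killed by $p$ and by $\phi_1$, and it is generated by the $t_h(y_i)$. As $\phi\iota=p\phi_1$, the map $\phi$ kills $T$.

Pulling back along $y_i:B\to\J[1]$ gives a map $\Psi_{\Ga^\sharp}\to\Phi_{B,\A}$, which in positive weights factors through $\Phi_{B,\J}$. On cohomology it is multiplicative, and it sends $l\in L$ to $y_i\otimes l$. So $t_h(y_i)$ lies in $\N^1_h$ and has symbol $[y_i]_h$. By \eqref{eq:gr}, both $T^1$ and $T$ are free over $\A/p$ on these elements. Thus $\iota:T^1\to T$ is bijective. For the quotient filtrations, $\gr_0$ is unchanged, and for $h\geq1$,
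\begin{equation}\label{eq:grq}
\gr_h(\N/T)=\bigoplus_i(\A/p)[x_i]_h,\qquad
\gr_h(\N^1/T^1)=\bigoplus_i(\J/p)[x_i]_h.
\end{equation}

\medskip\noindent
\emph{The underlying module.} Since $\A$ has no $p$-torsion and $\phi$ lifts Frobenius, Dwork's lemma gives a ring map $\lambda:\A\to\WW(\A)$ with $w_h\circ\lambda=\phi^h$. Pulling back polynomial cochains along $\lambda\circ x_i:B\to\WW(\A)[1]$ gives a map $\Psi_\WW\to\Phi_{B,\A}$. On cohomology it is multiplicative, and it sends $w_h\otimes l$ to $\phi^hx_i\otimes l$.

By Lemma \ref{lem:witt}, the image $\nu_{h,i}$ of $\nu_h$ lies in $\N_h$. Its symbol is a unit times $[x_i]_h$, and
\[
\pr(\nu_{h,i})=p^{v-h}\phi^hx_i.
\]
Filter $I_v\subset\M$ by the submodules $p^{v-h}I_h$, for $0\leq h\leq v$. By \eqref{eq:grq}, the $h$-th step of $\N/T$ is generated by $\N_0$ and the $\nu_{h',i}$ with $h'\leq h$. So $\pr$ induces a filtered map $\N/T\to I_v$. It is bijective on $\gr_0$ by Lemma \ref{lem:ext}(iii), and on the other graded pieces by Lemma \ref{lem:I}. Hence
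\[
\N/T\simeq I_v\simeq\M^{(v)}.
\]

\medskip\noindent
\emph{Compatibility with $\Fil^1$.} Let $\nu_0:\M^1\to\N^1_0$ be the isomorphism with $\pr\circ\nu_0=p^v$. We have $\mu(j\otimes\iota t)=jt$ for $t\in T^1$, so $\mu$ induces a map $\J\otimes I_v\to\N^1/T^1$. This map sends $j\otimes p^vx$ to $\nu_0(jx)$, because both elements come from $\N^1_0$ and have the same image under $\pr$. These two maps therefore define
\[
\sigma:\M^{[v],1}\longrightarrow\N^1/T^1.
\]
Filter the source by the images of $\M^1\oplus(\J\otimes p^{v-h}I_h)$. Its $\gr_0$ is a quotient of $\M^1$. For $h\geq1$, its $\gr_h$ is a quotient of $\bigoplus_i\J/p$, by Lemma \ref{lem:I}. By \eqref{eq:grq}, these modules map bijectively to the graded pieces of $\N^1/T^1$. So $\sigma$ is an isomorphism. By construction, $\pr\circ\sigma$ is the structural map $\M^{[v],1}\to\M^1$.

\medskip\noindent
\emph{Compatibility with $\iota$, $\phi$ and $\phi_1$.} These maps take their values in $\N/T\simeq\M^{(v)}$, which injects into $\M$. It suffices to compare them there. Both $\pr$ and $\M^{[v]}\to\M$ commute with them, so they agree.
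\end{proof}

\subsection{The general case}

\begin{theo}\label{th:main}
In any of the situations (a), (b), (c), let $G$ be a finite group over $X$ that embeds in an abelian scheme, and put $\M=\M(G)$. For every positive multiple $m$ of $p$ there is an isomorphism, functorial in $G$,
\[
\tau_{[2m-2,\,2m+1]}\,R\hhom(G,\Gm)\simeq C_{v_p(m)}(\M)[-2m].
\]
The sheaves $\eext^i(G,\Gm)$ with $i\geq2$ outside these intervals vanish. Except in case (b) with $p=2$, we also have $\tau_{\leq1}R\hhom(G,\Gm)\simeq\Syn(\M)$.

The resulting descriptions of the sheaves $\eext^i(G,\Gm)$ hold for every finite group over $X$.
\end{theo}

\begin{proof}
Choose $0\to G\to B\to B'\to0$, and let $\F$ be $\A$ or $\J$. Consider the triangle
\[
R\hhom(B',\F)\to R\hhom(B,\F)\to R\hhom(G,\F).
\]
We have $\hhom(G,\F)=0$, as $\F$ has no torsion. By Lemma \ref{lem:ext}(i), the cohomology of the third term lies in degree $1$ and in the intervals $[2m-1,2m+1]$, with $m>0$ and $p\mid m$. Since $\eext^{2m-1}(B',\F)=\eext^{2m+2}(B',\F)=0$, the truncation $\tau_{[2m-1,2m+1]}$ preserves the triangle.

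For $P$ among $G$, $B$, $B'$, let $\mathcal E_m(P)$ be the fibre of
\[
1-\phi_1:\ \tau_{[2m-1,2m+1]}R\hhom(P,\J)\longrightarrow\tau_{[2m-1,2m+1]}R\hhom(P,\A).
\]
Then $\mathcal E_m(G)$ is the cone of $\mathcal E_m(B')\to\mathcal E_m(B)$. By Lemma \ref{lem:ext}(ii),
\[
\mathcal E_m(B)\simeq\cone\bigl(\Syn(\N)\to\Syn(\M(B))\bigr)[-2m-1].
\]
The complex $\Syn(T)$ is acyclic by Proposition \ref{prop:key}, so we may replace $\N$ by $\M(B)^{[v]}$. By \eqref{eq:cone} we get $\mathcal E_m(B)\simeq C_v(\M(B))[-2m-1]$, functorially in $B$. Lemma \ref{lem:exact} now gives
\begin{equation}\label{eq:block}
\mathcal E_m(G)\simeq C_v(\M)[-2m-1].
\end{equation}

Thus $R\hhom(G,\cS)[1]$ has an exhaustive increasing filtration whose graded pieces are $\Syn(\M)$ and the $C_{v_p(m)}(\M)[-2m]$. These lie in the disjoint, increasing intervals $[0,1]$ and $[2m-2,2m+1]$. So they are the corresponding truncations. We conclude by \eqref{eq:kummer} and Lemma \ref{lem:FM}.

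In the exceptional case, the cone of $R\hhom(G,\Gm)\to R\hhom(G,\cS)[1]$ is $R\hhom(G,\Z/2)[1]$. By \eqref{eq:BD}, it comes from an \'etale complex with stalks $R\Hom_\Z(G(\bar x),\Z/2)[1]$. It lies in degrees $\leq0$, so it does not affect degrees $\geq2$.

It remains to check functoriality. The isomorphism \eqref{eq:block} is natural in the pair $(G\subset B)$. Take $f:G_1\to G_2$ and embeddings $G_i\subset B_i$. The pair $(G_1\subset B_1\times B_2)$ maps to $(G_1\subset B_1)$ by the identity of $G_1$, and to $(G_2\subset B_2)$ by $f$. So \eqref{eq:block} commutes with $f$. Taking $f=\mathrm{id}$ shows that it does not depend on the embedding. Since embeddings exist locally, the isomorphisms of cohomology sheaves glue for any $G$.
\end{proof}

\noindent
{\it Remark.} In case (c), the degree zero part is the theorem of \cite{Car05}. Write $M=\Mod(G)$ as $\hat M/\hat M'$ with $\hat M,\hat M'$ strongly divisible. Then Caruso's dual is $M^\vee=\hat M'^\vee/\hat M^\vee$ \cite[\S2.2]{Car05}. By the snake lemma, $\M$ is the sheaf of $S$-linear maps $M^\vee\to\A\otimes\Q_p/\Z_p$, and $\M^1$ is the subsheaf of those that respect $\Fil^1$. The kernel of $\delta$ consists of those that also commute with $\phi_1$. So $G^\vee\simeq H^0\Syn(\M)=\Gr(M^\vee)$.

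\begin{theo}\label{th:breuil}
Let $G$ be a finite group over $\O_K$, with $p>2$, and let $M=\Mod(G)$. Then $\Ext^i(G,\Gm)\simeq H^i\Syn(M)$ for $i=0,1$, and
\[
\Ext^{2m+j}(G,\Gm)\simeq H^j\bigl(C_{v_p(m)}(M)\bigr)\qquad(m>0,\ p\mid m,\ -2\leq j\leq1).
\]
These isomorphisms are functorial, and all other $\Ext^i(G,\Gm)$ vanish. The same holds over $k$, for every $p$, with $M$ the Dieudonn\'e module of $G$.
\end{theo}

\begin{proof}
For an abelian scheme, each term of \eqref{eq:C} is a finite sum of copies of $\A$ and $\J$. By Lemma \ref{lem:exact} and \S\ref{sec:dieu}, we deduce that $R\Gamma(X,C_v(\M))=C_v(M)$. Similarly $R\Gamma(X,\Syn(\M))=\Syn(M)$. So the pieces in Theorem \ref{th:main} still lie in disjoint intervals after applying $R\Gamma$.
\end{proof}

Over $\O_K$, the terms with $j=-2$ are zero by Lemma \ref{lem:exact}.

\medskip

Now let $H$ be a $p$-divisible group over $\O_K$, with $p>2$. Choose an adapted basis $(x_1,\dots,x_a,y_1,\dots,y_b)$ of $\Mod(H)$. Let $\Theta\in\mathrm{GL}_{a+b}(S)$ be defined by the equality of columns $(\phi x,\phi_1y)=\Theta\,(x,y)$. For a filtered module $M$, put
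\[
\Syn_H(M)=\bigl[M^{\oplus a}\oplus(M^1)^{\oplus b}\to M^{\oplus(a+b)}\bigr],\qquad
(s,t)\mapsto\Theta\,(s,\iota t)-(\phi s,\phi_1t).
\]
For $H=\mu_{p^\infty}$ this is $\Syn(M)$.

\begin{theo}
Over $\O_K$, Theorem \ref{th:breuil} remains true if $\Gm$ is replaced by $H$, the complex $\Syn(M)$ by $\Syn_H(M)$, and $C_v(M)$ by the cone of $\Syn_H(M^{[v]})\to\Syn_H(M)$.
\end{theo}

\begin{proof}
On the syntomic site, the complex $\Syn_H(\A)/p^n$, where $\A^1=\J$, resolves $H[p^n]$. Indeed its kernel is $\Gr(\Mod(H)/p^n)=H[p^n]$. Its cokernel injects into the sheaf of extensions of $\Mod(H)/p^n$ by $\A\otimes\Q_p/\Z_p$ in filtered modules, which vanishes by \cite[\S4.1]{Bre00}.

Take cohomology on the $G^L$, pass to the limit over $n$, and apply \eqref{eq:BD}. This gives $R\Hom(G,H)\simeq R\Hom(G,\Syn_H(\A))[1]$. The two preceding proofs then apply with $\Syn_H$ in place of $\Syn$. They use only that this functor is exact and that it sends $(T,T^1)$ to an acyclic complex, which holds by Proposition \ref{prop:key}.
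\end{proof}

\subsection{Perfect fields and arbitrary bases}

A finite group over $k$ is the product of a unipotent group and a group of multiplicative type. We keep $m>0$, $p\mid m$ and $v=v_p(m)$.

\begin{cor}\label{cor:field}
Let $G$ be a finite group over $k$, with Dieudonn\'e module $(D,F,V)$.
\begin{enumerate}
\item[(i)] If $G$ is unipotent, the groups $\Ext^i(G,\Gm)$ for $i=2m-2,\,2m-1,\,2m$ are the cohomology groups of
\[
D\xrightarrow{\ (F,\,-V^v)\ }D\oplus D\xrightarrow{\ (V^v,\,F)\ }D,
\]
and $\Ext^{2m+1}(G,\Gm)=0$.
\item[(ii)] If $G$ is of multiplicative type, then for $-2\leq j\leq1$,
\[
\Ext^{2m+j}(G,\Gm)\simeq H^j(k,\,G^\vee\otimes^L\Z/p^v).
\]
\end{enumerate}
\end{cor}

\begin{proof}
As groups, identify $D^1$ with $D$ by $\phi_1$. Identify $D$ with $J\otimes D$ by $x\mapsto p\otimes x$, and with $D^{(v)}$ by $x\mapsto1\otimes x$. Then $\iota=V$, $\mu=F$ and $\delta=V-1$. The quotient of $C_v(D)$ by its subcomplex $\Syn(D)$ is the displayed complex, with the last map multiplied by $V-1$. If $V$ is nilpotent, then $V-1$ is bijective, and (i) follows.

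If $V$ is bijective, cancel $J\otimes D$ against $J\otimes D^{(v)}$ in \eqref{eq:C}. What remains is the cone of $p^v$ on $\Syn(D)=R\Gamma(k,G^\vee)$.
\end{proof}

For $G=\alpha_p$, the three groups in (i) are $k$, $k^2$ and $k$. So the restriction on degrees in the next theorem is optimal.

\begin{theo}\label{th:vanish}
Let $G$ be a finite group over an arbitrary scheme. On the big fppf site,
\[
\eext^i(G,\Gm)=0\qquad\text{unless }i\equiv0,-1,-2\pmod{2p}.
\]
For any positive multiple $m$ of $p$, the sheaf $\eext^{2m}(G,\Gm)$ vanishes if and only if $G$ is \'etale.
\end{theo}

\begin{proof}
For the first assertion we may assume that the base is noetherian. Since the $G^n$ are finite, the complex $C^\bullet=\hhom(Q(G),\Gm)$ computes $R\hhom(G,\Gm)$. Its terms are smooth affine groups. Let $Z^i\subset C^i$ be the closed subgroup of cocycles. As $\eext^1(G,\Gm)=0$ \cite{Wat71}, the group $Z^1=C^0/G^\vee$ is smooth.

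Fix $i\geq2$ outside the three congruence classes. If $i=2m+1$ with $p\mid m$, put $Y=C^{i-1}\times Z^1$ and $\psi(c,z)=dc+ez$. Otherwise put $Y=C^{i-1}$ and $\psi=d$. In both cases the image of $\psi:Y\to Z^i$ consists locally of coboundaries. It suffices to show that $\psi$ is surjective and smooth.

Over an algebraically closed field we have $\Ext^i(G,\Gm)=0$. In characteristic $p$ this follows from Theorem \ref{th:breuil} and Corollary \ref{cor:field}; in other characteristics $G$ is constant. So $\psi$ is surjective.

We test smoothness on a small extension of Artin local rings with residue field $\kappa$. Since $Y$ is smooth, the obstruction to lifting lies in $\Ext^i_\kappa(G,\Ga)$, taken modulo $e\,\Ext^1_\kappa(G,\Ga)$ in the first case. We show that this group is zero. This is clear if $p$ is invertible in $\kappa$. Otherwise, by flat base change, we may assume that $\kappa$ is perfect.

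Choose $0\to G\to B\to B'\to0$ over $\kappa$. Lemma \ref{lem:ext} applies to $L\mapsto R\Gamma(B^L,\F)$ for $\F=\A,\J$, and likewise for $B'$. It shows that $\Ext^n(G,\F)=0$ unless $n\equiv-1,0,1\pmod{2p}$. The sequence $0\to\J\to\A\to\O\to0$ then settles the second case. In the first case, it shows that the maps
\[
\Ext^1(B,\A)\xrightarrow{\ e\ }\Ext^{2m+1}(B,\A)\to\Ext^{2m+1}(G,\A)\to\Ext^{2m+1}(G,\Ga)
\]
are all surjective. Their composite factors through $e\,\Ext^1(G,\Ga)$, as required.

For the last assertion, an \'etale group is locally constant and has no higher $\eext$ into $\Gm$. Conversely, suppose that $\eext^{2m}(G,\Gm)=0$, and take a geometric fibre of characteristic $p$. By Corollary \ref{cor:field}(ii), its multiplicative part is trivial. By (i), $D=FD+V^vD$ with $V$ nilpotent, so $D=FD$ and the fibre is \'etale.
\end{proof}

\end{document}
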